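\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\LN}{\mathcal L(\N)}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fam}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}
\newcommand{\below}{\sqsubseteq}
\newcommand{\obs}{\lesssim}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\ifz}{\mathsf{ifz}}
\newcommand{\fix}{\mathsf{fix}}
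\newcommand{\dv}{\mathsf{div}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\tab}{\mathsf{tab}}

\title{A fully abstract model of PCF in univalent type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We construct a fully abstract, order-extensional model of PCF by directed
  complete posets in constructive predicative univalent type theory. This
  strengthens de Jong's soundness and adequacy theorem, which describes
  denotations operationally at the base type, to an exact description of the
  order at every type, with no additional axioms. The model consists of the
  continuous functions that are invariant under ordinary logical relations of
  countable arity. Thus, even classically, the Kripke relations of O'Hearn and
  Riecke are not needed. We also show that the classical description of the
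  fully abstract model by compact definable elements is constructively
  unprovable, and we replace it by an induction principle.
\end{abstract}

\section{Introduction}
We prove full abstraction for a domain-theoretic model of PCF in constructive
predicative univalent mathematics. In 1977, Plotkin~\cite{Plotkin77} showed
that Scott's model of PCF is computationally adequate, but that it
distinguishes terms which no program can tell apart. In the same year,
Milner~\cite{Milner} built a model without this defect out of the syntax. In
1995, O'Hearn and Riecke~\cite{OHR} obtained Milner's model by imposing
invariance conditions on continuous functions. All of this work is classical.

De Jong~\cite{deJong} proved soundness and adequacy of the Scott model without
excluded middle, countable choice, propositional resizing or quotient
inductive-inductive types. Our goal is full abstraction under the same
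restrictions. The classical proofs cannot simply be transcribed, because the
description of the model on which they rest is not constructively provable
(Corollary~\ref{unprovable}).

\subsection{Technical preliminaries}
We fix the setting and state what we use from~\cite{deJong}.

\subsubsection{Type theory and domains}\label{setting}
As in~\cite{deJong}, our foundation is Martin-L\"of type theory with inductive
types, universes $\U_0:\U_1$, function extensionality, propositional
extensionality and propositional truncation. A type is \emph{small} if it is
equivalent to one in $\U_0$. We write $\Omega$ for the type of propositions in
$\U_0$ and $\exists$ for the truncated~$\Sigma$. The words ``there is'' and
``some'' refer to $\exists$.

A \emph{dcpo} is a poset, with carrier and order in $\U_1$, in which every
directed family with index type in $\U_0$ has a supremum. A map is
\emph{continuous} if it preserves these suprema. For a small type $I$ and a
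dcpo $X$, the functions $I\to X$ form a dcpo under the pointwise order, and so
do the continuous maps between two dcpos. A map of finitely many variables that
is continuous in each is jointly continuous.

The \emph{lifting} $\LN\defeq\sum_{P:\Omega}(P\to\N)$ is the type of partial
natural numbers~\cite{EK}. An element is \emph{defined} if its first component
holds, and it is then equal to $\eta(n)\defeq(\mathbf 1,\lambda t.n)$ for a
unique $n$. We put $l\below m$ if $l=m$ whenever $l$ is defined. This is a
small proposition, and it makes $\LN$ a dcpo with a least element $\bot$. A
directed supremum is defined exactly when some member of the family is, and it
then equals that member.

\subsubsection{PCF and its Scott model}
We use the combinatory PCF of~\cite{deJong}. Types are built from $\iota$ by
$\To$. Terms are built by application from the constants $\zero$, $\suc$,
$\pred$, $\ifz$, $\mathsf k$, $\mathsf s$ and $\fix$, so all PCF terms are
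closed. Reduction is given by
\begin{gather*}
  \pred\,\underline 0\triangleright\underline 0,\qquad
  \pred\,\underline{n+1}\triangleright\underline n,\qquad
  \ifz\,s\,t\,\underline 0\triangleright s,\qquad
  \ifz\,s\,t\,\underline{n+1}\triangleright t,\\
  \mathsf k\,s\,t\triangleright s,\qquad
  \mathsf s\,f\,g\,t\triangleright f\,t\,(g\,t),\qquad
  \fix\,f\triangleright f\,(\fix\,f),
\end{gather*}
and may take place in function position and in the last argument of $\suc$,
$\pred$ and $\ifz$. We write $t\Downarrow n$ for the proposition
$t\triangleright^*\underline n$.

The \emph{Scott model} $D$ has $D_\iota\defeq\LN$, and $D_{\sigma\To\tau}$
consists of all continuous maps $D_\sigma\to D_\tau$. Application is
interpreted by application, and
\begin{equation}\label{constants}
\begin{gathered}
  \sem\zero=\eta(0),\qquad
  \sem{\mathsf k}\,x\,y=x,\qquad
  \sem{\mathsf s}\,f\,g\,x=f\,x\,(g\,x),\qquad
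  \sem\fix\,f=\textstyle\bigsqcup_nf^n(\bot),\\
  \sem\suc\,\eta(n)=\eta(n+1),\qquad
  \sem\pred\,\eta(n)=\eta(\max(n-1,0)),\\
  \sem\ifz\,x\,y\,\eta(0)=x,\qquad \sem\ifz\,x\,y\,\eta(n+1)=y,
\end{gathered}
\end{equation}
where the results of $\sem\suc$, $\sem\pred$ and $\sem\ifz$ are defined only if
their last argument is.

\begin{theorem}[de Jong~\cite{deJong}]\label{source}
  For every PCF term $t:\iota$ and $n:\N$, we have $\sem t=\eta(n)$ in $D$ if
  and only if $t\Downarrow n$. Moreover, $t\Downarrow n$ is equivalent to
  $\exists_{k:\N}\,t\triangleright^k\underline n$, and the $k$-step relation
  $\triangleright^k$ is decidable.
\end{theorem}

\subsubsection{Full abstraction}
The \emph{observational preorder} on terms of type $\sigma$ is defined by
\[
  s\obs t\defeq\prod_{c:\sigma\To\iota}\ \prod_{n:\N}
  (c\,s\Downarrow n\to c\,t\Downarrow n),
\]
where $c$ ranges over PCF terms. A model is \emph{fully abstract} if, at every
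type, $\sem s\below\sem t$ is equivalent to $s\obs t$. Since our type theory is
compatible with classical logic, Plotkin's counterexample rules out a proof
that $D$ is fully abstract. We must therefore remove elements from the function
spaces.

\paragraph{Issues with constructivity.}
The classical proofs approximate each element by definable elements that
involve only numbers below a bound $n$. They use that each type has finitely
many of these. Constructively, we can bound their number, but by Loader's
theorem~\cite{Loader} we cannot compute a complete list of them. One might work
instead with the least sub-dcpo containing the definable elements. But this is
an intersection of all such sub-dcpos, which is an impredicative definition.

\subsection{Overview of results}
Our main result is the following.

\begin{maintheorem}[Theorem~\ref{main} and Corollary~\ref{countable}]
  In the type theory of Section~\ref{setting}, there is a sound and
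  computationally adequate model $S$ of PCF such that $S_\iota=\LN$, each
  $S_{\sigma\To\tau}$ is a sub-dcpo of the continuous maps $S_\sigma\to S_\tau$,
  and
  \[
    \sem s\below\sem t\iff s\obs t
  \]
  for all terms $s$ and $t$ of any type. The elements of $S_{\sigma\To\tau}$
  are the continuous maps that are invariant under all sequentiality relations
  of arity $\N$.
\end{maintheorem}

\paragraph{Section~\ref{sec:models}.}
We define models, transfer Theorem~\ref{source} to all of them, and collect
facts about terms without recursion.

\paragraph{Section~\ref{sec:generated}.}
We give a small condition that implies membership of a generated sub-dcpo
(Theorem~\ref{colours}). It needs only a numerical bound where the classical
proofs need a complete list.

\paragraph{Section~\ref{sec:invariant}.}
We construct $S$. The construction does not mention terms or reduction.

\paragraph{Section~\ref{sec:def}.}
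We exhibit one relation of countable arity under which only the elements
generated by definable ones can be hereditarily invariant. Abstracting over
\emph{two} fresh variables takes the place of Kripke monotonicity.

\paragraph{Section~\ref{sec:fullabstraction}.}
We deduce full abstraction and a uniqueness theorem. We also answer, for $S$,
de Jong's question whether the propositions arising from terms remain
semidecidable at higher types.

\paragraph{Section~\ref{sec:compact}.}
We show that the classical compactness property of finite definable elements
is unprovable.

\paragraph{Sections~\ref{sec:size} and~\ref{sec:conclusion}.}
We review the universe levels and state some open questions.

\subsection{Related work}
The constructive Scott model has been developed further by de
Jong~\cite{thesis} and, for PCF with variables, by Hart~\cite{Hart}. Siek,
Heimerdinger, Chen and Shetty~\cite{Siek} recently used the same domain theory
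to give an adequate semantics of a language with recursive types. These results
concern adequacy. We know of no earlier constructive proof that PCF has a fully
abstract order-extensional dcpo model, even using countable choice or
impredicativity.

Cutting down the Scott model by sequentiality relations is Sieber's
idea~\cite{Sieber}. His relations have finite arity and give full abstraction
up to order three. It is a known consequence of Loader's theorem that they do
not suffice at all types. O'Hearn and Riecke~\cite{OHR}, whose work is the
closest to ours, reached all types using the Kripke relations of varying arity
of Jung and Tiuryn~\cite{JT}. Later accounts~\cite{Streicher,MMS} also let the
arity vary over a category. We keep Sieber's ordinary relations and allow the
arity $\N$. To our knowledge, it is new, also classically, that this suffices.
Game semantics~\cite{AJM,HO} gives another route to full abstraction, but its
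extensional quotient is not directed complete~\cite{Normann}.

Several of our ingredients are borrowed. The definable projections go back to
Milner~\cite{Milner}. The induction in Theorem~\ref{definability} follows the
pattern of~\cite{JT,OHR}, and Statman~\cite{Statman} used an infinite supply of
indeterminates to characterise $\lambda$-definability by ordinary logical
relations. Lemma~\ref{stable} is an instance of Berry's
stability~\cite{Berry}, proved with one of Sieber's relations. Reachability is
the inductive reachability of Jung and Stoughton~\cite{JS}. The two closure
operations of Section~\ref{sec:generated} are versions of the d-closure and the
Skula closure; see~\cite{KL}. Induction on the number of elements not yet seen
is familiar from constructive treatments of finiteness~\cite{CS}.

Unlike the results of~\cite{deJong}, ours have not been checked in a proof
assistant.

\section{Models of PCF and finitary terms}\label{sec:models}

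\subsection{Models}
\begin{definition}
  A \emph{model} $M$ assigns a dcpo $M_\sigma$ with a least element to each
  type, such that:
  \begin{enumerate}
  \item $M_\iota$ is $\LN$;
  \item $M_{\sigma\To\tau}$ is a subtype of the continuous maps
    $M_\sigma\to M_\tau$, ordered pointwise, that contains the constant
    map $\bot$ and is closed under pointwise directed suprema;
  \item the formulas~\eqref{constants} define elements of $M$.
  \end{enumerate}
  Each term $t:\sigma$ then has a denotation $\sem t:M_\sigma$.
\end{definition}

We will often use \emph{logical relations}. A relation between the base types
of some hierarchies of functions is extended to all types by relating functions
when they send related arguments to related results. The extension is preserved
by application and relates the interpretations of $\mathsf k$ and of
$\mathsf s$. So the values of a term are related as soon as those of its
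variables and other constants are.

\begin{proposition}\label{adequacy}
  In every model, $s\triangleright^*t$ implies $\sem s=\sem t$. The denotation
  of a term $t:\iota$ is the same in all models, and it is $\eta(n)$ if and
  only if $t\Downarrow n$.
\end{proposition}
\begin{proof}
  Each reduction rule is a valid equation by~\eqref{constants}, using
  continuity of $f$ for $\fix\,f$. For the second claim, consider the logical
  relation between $M$ and $D$ that is equality at $\iota$. By induction on
  types, it relates $\bot$ to $\bot$ and is closed under suprema of increasing
  sequences. Hence it relates the two interpretations of $\fix$. The constants
  $\zero$, $\suc$, $\pred$ and $\ifz$ are interpreted identically. So the two
  denotations of $t$ are equal, and Theorem~\ref{source} applies.
\end{proof}

\subsection{Finitary terms}
Fix typed variables $z_0,z_1,\dots$ such that every type occurs infinitely
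often.

\begin{definition}
  The \emph{finitary terms} are built by application from the variables, the
  constants other than $\fix$, and a constant $\dv:\iota$. A \emph{test} is a
  finitary term without variables. We regard tests as PCF terms by reading
  $\dv$ as $\fix\,\suc$.
\end{definition}

Put $\dv_\iota\defeq\dv$ and $\dv_{\sigma\To\tau}\defeq\mathsf k\,\dv_\tau$.
These tests denote $\bot$. We write $\lambda z.e$ for the usual abstraction by
$\mathsf k$ and $\mathsf s$. It is again finitary, does not contain $z$, and
denotes the expected function.

Tests can be evaluated without partial elements. Let
$H_\iota\defeq\N+\{\star\}$ and $H_{\sigma\To\tau}\defeq(H_\sigma\to H_\tau)$.
A test $t:\sigma$ has a value $H(t):H_\sigma$, where $H(\dv)=\star$, and
$\suc$, $\pred$ and $\ifz$ return $\star$ if their last argument is $\star$.
Define $\varepsilon:H_\iota\to\LN$ by $n\mapsto\eta(n)$ and
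$\star\mapsto\bot$.

\begin{lemma}\label{decidable}
  For each test $t:\iota$ we have $\sem t=\varepsilon(H(t))$. In particular, it
  is decidable whether $\sem t$ is defined.
\end{lemma}
\begin{proof}
  Use the logical relation given by the graph of $\varepsilon$. The constants
  $\suc$, $\pred$ and $\ifz$ respect it by case distinction on their last
  argument in $H_\iota$, and the values of $\zero$ and $\dv$ are related.
\end{proof}

\begin{definition}
  The \emph{projections} are the tests $p^\sigma_n:\sigma\To\sigma$ given by
  \[
    p^\iota_0\defeq\lambda x.\dv,\quad
    p^\iota_{n+1}\defeq\lambda x.\ifz\,\zero\,(\suc\,(p^\iota_n(\pred\,x)))\,x,
    \quad
    p_n^{\sigma\To\tau}\defeq\lambda f.\lambda x.p_n^\tau(f(p_n^\sigma x)).
  \]
\end{definition}

Let $H^n$ be the hierarchy of all functions over
$H^n_\iota\defeq\{0,\dots,n-1\}+\{\star\}$. Each $H^n_\sigma$ is in bijection
with a set $\{0,\dots,N-1\}$. Define $\up:H^n_\sigma\to H_\sigma$ and
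$\down:H_\sigma\to H^n_\sigma$ as follows. At $\iota$, the map $\up$ is the
inclusion, and $\down$ sends numbers $\geq n$ to $\star$ and fixes everything
else. At function types, $\up(g)\defeq\up\circ g\circ\down$ and
$\down(f)\defeq\down\circ f\circ\up$.

\begin{lemma}\label{projections}
  We have $H(p_n)=\up\circ\down$. In every model, the sequence $\sem{p_n}$ is
  increasing and its supremum is the identity.
\end{lemma}
\begin{proof}
  By induction on $n$, the projection $p_n^\iota$ returns a number exactly when
  its argument is a number below $n$, and it then returns that number. This
  holds in $H$ and in $\LN$, and gives both claims at $\iota$. They extend to
  function types by induction, the second by continuity of application.
\end{proof}

\section{Generated elements, constructively}\label{sec:generated}
In this section we compare two ways in which an element can be a limit of given
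elements. The first provides an induction principle, but is large. The second
is small.

\begin{definition}
  A predicate on a dcpo $X$ is \emph{admissible} if its values are propositions
  in $\U_1$ and it is closed under directed suprema. Let $b:J\to X$ be a family
  with $J$ small. An element is \emph{generated} by $b$ if it satisfies every
  admissible predicate that holds of all the \emph{generators} $b_j$.
\end{definition}

\begin{lemma}\label{generated}
  Consider dcpos equipped with families of generators.
  \begin{enumerate}
  \item\label{gen-sup} Generators, and directed suprema of generated elements,
    are generated.
  \item\label{gen-map} If a continuous map $h:X_1\times\dots\times X_m\to Y$
    sends tuples of generators to generated elements, then it sends tuples of
    generated elements to generated elements.
  \item\label{gen-ineq} If two continuous maps satisfy an inequality or an
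    equation on tuples of generators, then they do so on tuples of generated
    elements.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first claim is immediate. For the others, note that if a predicate of $m$
  variables is admissible in each and holds of all tuples of generators, then
  it holds of all tuples of generated elements: replace one coordinate at a
  time. Apply this to $P\circ h$, for an admissible $P$ that holds of the
  generators of $Y$, and to the given inequality or equation.
\end{proof}

\begin{definition}
  Let $I$ and $J$ be small and $b:J\to(I\to\LN)$. A function $\phi:I\to\LN$ is
  \emph{approximable} by $b$ if, for every finite list $L$ of points at which
  $\phi$ is defined, there is $j:J$ such that $b_j\below\phi$ and $b_j$ is
  defined at all points of $L$.
\end{definition}

The list may be empty, and $b_j\below\phi$ is required on all of $I$.
Approximability is a small proposition.

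\begin{lemma}\label{easy}
  Every function generated by $b$ is approximable by $b$.
\end{lemma}
\begin{proof}
  Each $b_j$ is approximable, so it suffices to show that approximability is
  admissible. If a directed supremum $\phi=\bigsqcup_k\phi_k$ of approximable
  functions is defined on a finite list $L$, then by directedness some $\phi_k$
  is defined on $L$. Hence so is some $b_j\below\phi_k\below\phi$.
\end{proof}

For the converse we use the following suprema, as in~\cite{dJE}. Given
$x\below y$ in a dcpo and a small proposition $Q$, let $\delta_Q(x,y)$ be the
supremum of the directed family on $\mathbf 1+Q$ with value $x$ on $\mathbf 1$
and $y$ on $Q$. It lies between $x$ and $y$, and equals $y$ if $Q$ holds. An
admissible predicate $P$ holds of it if $P(x)$ and $Q\to P(y)$.

\begin{theorem}\label{colours}
  Suppose that it is decidable whether $b_j(i)$ is defined, for all $j$ and
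  $i$. Suppose also that we have $\kappa:I\to\{0,\dots,N-1\}$ such that
  $\kappa(i)=\kappa(i')$ implies $b_j(i)=b_j(i')$ for all $j$. Then every
  function approximable by $b$ is generated by $b$.
\end{theorem}

We call $\kappa(i)$ the \emph{colour} of $i$. We do not assume that we can
decide which colours occur.

\begin{proof}
  Let $\phi$ be approximable and let $P$ be an admissible predicate that holds
  of every $b_j$. We prove the following by induction on $d$:
  \begin{quote}
    if $L$ is a list in $I$ from which at most $d$ of the $N$ colours are
    missing, then $P(\phi)$.
  \end{quote}
  The theorem follows by taking the empty list and $d=N$.

  Given $d$ and $L$, let $Q$ be the small proposition that some $i:I$ has a
  colour missing from $L$. Then $Q\to P(\phi)$. Indeed, if $d=0$ then $Q$ is
  false, and otherwise we add $i$ to $L$ and use the induction hypothesis.
  Now let
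  \[
    J'\defeq\sum_{j:J}b_j\below\phi
    \qquad\text{and}\qquad
    \phi_j\defeq\delta_Q(b_j,\phi)\quad\text{for }j:J'.
  \]
  The type $J'$ is small and $P(\phi_j)$ holds for every $j:J'$. It remains to
  show that the $\phi_j$ form a directed family with supremum $\phi$.

  Approximability for the empty list shows that $J'$ is inhabited. Let
  $j,j':J'$. By decidability, we can form the sublist $L'$ of those points of
  $L$ at which $b_j$ or $b_{j'}$ is defined. Since $\phi$ is defined on $L'$,
  there is $k:J'$ such that $b_k$ is defined on $L'$. We claim that
  $b_j\below\phi_k$. Suppose that $b_j(i)$ is defined, so that it equals
  $\phi(i)$. We can decide whether the colour of $i$ occurs in $L$.
  \begin{itemize}
  \item If it does not, then $Q$ holds, so $\phi_k(i)=\phi(i)$.
  \item If $\kappa(i)=\kappa(i')$ with $i'$ in $L$, then $b_j(i')$ is defined,
    so $i'$ is in $L'$. Hence $b_k(i)=b_k(i')$ is defined, and
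    $b_k\below\phi_k\below\phi$ gives $\phi_k(i)=\phi(i)$.
  \end{itemize}
  This proves the claim. As $Q$ implies $\phi=\phi_k$, we get
  $\phi_j\below\phi_k$. In the same way $\phi_{j'}\below\phi_k$, so the family
  is directed.

  Finally, $\phi$ is an upper bound of the family. If $\phi(i)$ is defined,
  then approximability for the list $[i]$ gives $j:J'$ with
  $\phi_j(i)=\phi(i)$. So $\phi$ is the supremum.
\end{proof}

\section{The model of invariant functions}\label{sec:invariant}
We now define the model. The following is Sieber's notion, with arbitrary small
arities.

\begin{definition}
  A \emph{sequentiality relation} of \emph{arity} $I:\U_0$ is a predicate
  $R:(I\to\LN)\to\Omega$ that holds of the constant functions and is closed
  under directed suprema and under pointwise application of $\sem\suc$,
  $\sem\pred$ and $\sem\ifz$.
\end{definition}

For $\phi:I\to M_{\sigma\To\tau}$ and $\alpha:I\to M_\sigma$, write
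$\phi\cdot\alpha$ for $i\mapsto\phi(i)(\alpha(i))$. This operation is
continuous. The logical relation induced by $R$ on a model $M$ is given by
\begin{equation}\label{logical}
  R_\iota\defeq R,\qquad
  R_{\sigma\To\tau}(\phi)\defeq\prod_{\alpha:I\to M_\sigma}
  \bigl(R_\sigma(\alpha)\to R_\tau(\phi\cdot\alpha)\bigr).
\end{equation}
An element $x:M_\sigma$ is \emph{invariant} under $R$ if $R_\sigma$ holds of
the constant function with value $x$. A model is invariant under $R$ if all its
elements are.

\begin{lemma}\label{invariance}
  In any model, each $R_\sigma$ is admissible and all denotations of terms are
  invariant.
\end{lemma}
\begin{proof}
  By induction on types, $R_\sigma$ is admissible and $\bot$ is invariant. Only
  $\fix$ needs further comment. If $R_{\sigma\To\sigma}(\phi)$, then by
  induction on $n$ the function $i\mapsto\phi(i)^n(\bot)$ satisfies $R_\sigma$.
  Hence so does the supremum over $n$.
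\end{proof}

\begin{theorem}\label{existence}
  Let $\mathcal R$ be a family of sequentiality relations indexed by a type in
  $\U_1$. We can construct a model $M$, invariant under every member of
  $\mathcal R$, in which $M_{\sigma\To\tau}$ consists of all continuous
  $f:M_\sigma\to M_\tau$ such that $R_\sigma(\alpha)$ implies
  $R_\tau(f\circ\alpha)$ for all $R$ in $\mathcal R$ and all $\alpha$.
\end{theorem}
\begin{proof}
  By recursion on $\sigma$, we define $M_\sigma$ together with admissible
  predicates $R_\sigma$ that hold of all constant functions. At $\iota$ these
  are given. Define $M_{\sigma\To\tau}$ as in the statement. It contains the
  constant map $\bot$ because $R_\tau$ holds of constant functions, and it is
  closed under directed suprema because $R_\tau$ is admissible. Define
  $R_{\sigma\To\tau}$ by~\eqref{logical}. It is admissible, and it holds of
  constant functions by the definition of $M_{\sigma\To\tau}$.

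  To interpret the constants, let
  $h:M_{\sigma_1}\times\dots\times M_{\sigma_m}\to M_\tau$ be a continuous map
  that preserves every $R$ when applied pointwise. Since constant functions are
  related, $h(x_1,\dots,x_{m-1},-)$ belongs to $M_{\sigma_m\To\tau}$. The
  resulting map of $m-1$ variables is again continuous, and it preserves every
  $R$ by~\eqref{logical}. By induction on $m$, the curried form of $h$ belongs
  to $M$. This applies to all maps in~\eqref{constants}. For $\fix$, the map is
  the supremum of the increasing sequence of continuous maps
  $f\mapsto f^n(\bot)$, and it preserves $R$ as in Lemma~\ref{invariance}.
\end{proof}

\begin{definition}
  The model $S$ is given by Theorem~\ref{existence} for the family of all
  sequentiality relations.
\end{definition}

\section{Definability by a relation of countable arity}\label{sec:def}
The goal of this section is to prove that $S$ has the following property.

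\begin{definition}
  A model $M$ is \emph{reachable} if every element of every $M_\sigma$ is
  generated by the denotations of the tests of type $\sigma$.
\end{definition}

\subsection{The relation at the base type}
\begin{definition}
  An \emph{environment} $\rho$ assigns to each $a:\N$ a test $\rho(a)$ of the
  type of $z_a$, such that $\rho(a)$ is $\dv$ (at that type) for all
  sufficiently large $a$. We write $E$ for the set of environments.
\end{definition}

Equality of tests is decidable, so environments correspond to finite lists of
suitably typed tests that do not end in $\dv$. Hence $E$ is in bijection with
$\N$. We write $\rho[a\mapsto t]$ for $\rho$ with its entry at $a$ replaced by
$t$. The environments $\rho|_n$ and $\pi_n\rho$ are $\dv$ at all $a\geq n$, and
at $a<n$ they are $\rho(a)$ and $p_n\,\rho(a)$, respectively.

Substituting $\rho$ in a finitary term $e:\sigma$ gives a test $e[\rho]$. In
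any model, we obtain
\[
  \fam e:E\to M_\sigma,\qquad\fam e(\rho)\defeq\sem{e[\rho]}.
\]
Note that $\fam e(\rho)$ is a continuous function of the denotations
$\sem{\rho(a)}$ of the variables $z_a$ in $e$. We say that a function
$E\to M_\sigma$ is \emph{generated} if it is generated by the $\fam e$ with $e$
finitary of type $\sigma$. Since $\fam e\cdot\fam{e'}=\fam{e\,e'}$,
Lemma~\ref{generated}(\ref{gen-map}) shows that
\begin{equation}\label{application}
  \text{if $\phi$ and $\alpha$ are generated, then so is $\phi\cdot\alpha$.}
\end{equation}

\begin{definition}
  For $\phi:E\to\LN$, let $\Def(\phi):\Omega$ say that $\phi$ is approximable
  by the functions $\fam e$ with $e$ finitary of type $\iota$.
\end{definition}
By Lemma~\ref{decidable}, this does not depend on the model.

\begin{theorem}\label{base}
  A function $\phi:E\to\LN$ satisfies $\Def$ if and only if it is generated.
  Moreover, $\Def$ is a sequentiality relation.
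\end{theorem}
\begin{proof}
  One implication is Lemma~\ref{easy}. For the other, assume $\Def(\phi)$ and
  fix $n$. The function $\phi\circ\pi_n$ is approximable by the functions
  $\fam e\circ\pi_n$: given a list, apply $\Def(\phi)$ to its image under
  $\pi_n$. Give $\rho$ the colour
  \[
    \kappa(\rho)\defeq\bigl(\down(H(\rho(a)))\bigr)_{a<n},
  \]
  which lies in a finite product of the finite sets $H^n_\sigma$. If
  $\kappa(\rho)=\kappa(\rho')$, then corresponding entries of $\pi_n\rho$ and
  $\pi_n\rho'$ have the same value in $H$, by Lemma~\ref{projections}. By
  Lemma~\ref{decidable}, we get $\fam e(\pi_n\rho)=\fam e(\pi_n\rho')$, and it
  is decidable whether this is defined. So Theorem~\ref{colours} shows that
  $\phi\circ\pi_n$ is generated by the $\fam e\circ\pi_n$. Each of these equals
  $\fam{e'}$, where $e'$ is obtained from $e$ by replacing $z_a$ with
  $p_n\,z_a$ for $a<n$ and with $\dv$ for $a\geq n$. Thus $\phi\circ\pi_n$ is
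  generated.

  It now suffices to show that the sequence $\phi\circ\pi_n$ increases to
  $\phi$. For $\fam e$ in place of $\phi$, this follows from
  Lemma~\ref{projections}. If $\phi(\pi_n\rho)$ is defined, then some
  $\fam e\below\phi$ is defined at $\pi_n\rho$. It takes the same value at
  $\pi_{n+1}\rho$ and at $\rho$, and hence so does $\phi$. If $\phi(\rho)$ is
  defined, then some $\fam e\below\phi$ is defined at $\rho$, and therefore at
  $\pi_n\rho$ for some $n$. So $\phi(\pi_n\rho)$ is defined too, as required.

  For the last claim, the generated functions are closed under directed
  suprema, and under the three operations by~\eqref{application}. The constant
  function with value $(P,v):\LN$ is the supremum of the directed family on
  $\mathbf 1+P$ consisting of $\fam\dv$ and the $\fam{\underline{v(q)}}$ for
  $q:P$. So it is generated.
\end{proof}

\subsection{The relation at higher types}
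For the rest of this section, up to Corollary~\ref{reachable}, let $M$ be a
model that is invariant under $\Def$.

We wish to extend Theorem~\ref{base} to all types. Given $\phi$ satisfying
$\Def_{\sigma\To\tau}$, one would like to apply it to a fresh variable and then
abstract that variable. With a Kripke relation, the variable is found in a
larger context. Here no variable need be fresh, because $\phi$ may depend on
all of them. We therefore abstract twice, with different variables, and combine
the results so that the unwanted dependence disappears.

Define tests $\seq_\sigma:\sigma\To\sigma\To\sigma$ by
\[
  \seq_\iota\defeq\lambda x.\lambda y.\ifz\,y\,y\,x,\qquad
  \seq_{\sigma\To\tau}\defeq\lambda f.\lambda g.\lambda x.\seq_\tau(f\,x)(g\,x),
\]
and write $x\then y$ for $\sem\seq\,x\,y$. At $\iota$, the element $x\then y$
is defined exactly when both $x$ and $y$ are, and it then equals $y$. At
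function types, the operation is pointwise.

\begin{lemma}\label{stable}
  Suppose that $\Def_\sigma(\phi)$, and let $\rho:E$ and $n:\N$. Then:
  \begin{enumerate}
  \item\label{st-mono} $\phi(\rho|_n)\below\phi(\rho|_{n+1})$;
  \item\label{st-two} if $a,b\geq n$ are distinct, and $z_a$, $z_b$ and the
    test $t$ have the same type, then
    \[
      \phi(\rho|_n)=\phi(\rho|_n[a\mapsto t])\then\phi(\rho|_n[b\mapsto t]).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on $\sigma$. At $\iota$, by Theorem~\ref{base} and
  Lemma~\ref{generated}(\ref{gen-ineq}), we may assume that $\phi=\fam e$. Then
  (\ref{st-mono}) holds by monotonicity. For (\ref{st-two}), let $A$, $B$ and
  $C$ be the values of $\fam e$ at
  \[
    \rho|_n[a\mapsto t],\qquad\rho|_n[b\mapsto t],\qquad\rho|_n.
  \]
  By monotonicity, $C=C\then C\below A\then B$. For the reverse inequality,
  consider the ternary logical relation on $H$ that holds of $(u,v,w)$ at
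  $\iota$ when $u=\star$, or $v=\star$, or $u=v=w$. It holds of constant
  triples and is preserved by $\suc$ and $\pred$. It is also preserved by
  $\ifz$: either the first or second result is $\star$, or the three last
  arguments are the same number and select the same branch. So every test is
  related to itself. By induction on types, any triple whose first or second
  entry is $H(\dv)$ is related as well. The three environments above have
  entries $(t,\dv,\dv)$ at $a$ and $(\dv,t,\dv)$ at $b$, and they agree
  elsewhere. So the three values of $e$ in $H$ are related. By
  Lemma~\ref{decidable}, if $A$ and $B$ are defined, then $A=B=C$. Hence
  $A\then B\below C$.

  At a type $\sigma\To\tau$, every $x:M_\sigma$ is invariant, so
  $\rho\mapsto\phi(\rho)(x)$ satisfies $\Def_\tau$. Both claims follow from the
  induction hypothesis, since the order and the operation $\then$ are
  pointwise.
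\end{proof}

\begin{lemma}[Abstraction]\label{abstraction}
  Suppose that every element of $M_\sigma$ is generated by denotations of
  tests. Let $a\geq n$, where $z_a$ has type $\sigma$. For every generated
  $\chi:E\to M_\tau$, there is a unique $\theta:E\to M_{\sigma\To\tau}$ such
  that
  \[
    \theta(\rho)(\sem t)=\chi(\rho|_n[a\mapsto t])
  \]
  for all environments $\rho$ and tests $t:\sigma$. Moreover, $\theta$ is
  generated.
\end{lemma}
\begin{proof}
  Say that $\theta$ \emph{abstracts} $\chi$ if the equation holds. If $\theta$
  abstracts $\chi$ and $\theta'$ abstracts $\chi'$, then $\chi\below\chi'$
  implies $\theta\below\theta'$, by the assumption on $M_\sigma$ and
  Lemma~\ref{generated}(\ref{gen-ineq}). In particular, abstractions are
  unique.

  Let $P$ be an admissible predicate on $E\to M_{\sigma\To\tau}$ that holds of
  the generators, and put
  \[
    P'(\chi)\defeq\sum_{\theta:E\to M_{\sigma\To\tau}}
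    (\theta\text{ abstracts }\chi)\times P(\theta).
  \]
  This type is in $\U_1$, and it is a proposition by uniqueness. It holds of
  $\fam e$: take $\theta\defeq\fam{\lambda z_a.e'}$, where $e'$ is $e$ with all
  variables of index $\geq n$ other than $z_a$ replaced by $\dv$. It is also
  admissible. Indeed, a directed family $\chi_k$ satisfying $P'$ comes with
  abstractions $\theta_k$, without any use of choice. These are directed by the
  first paragraph, and $\bigsqcup_k\theta_k$ abstracts $\bigsqcup_k\chi_k$ and
  satisfies $P$.

  So $P'(\chi)$ holds for generated $\chi$. Taking $P$ to be constantly true
  gives $\theta$. By uniqueness, this $\theta$ satisfies every $P$ as above,
  which means that it is generated.
\end{proof}

\begin{theorem}\label{definability}
  For every type $\sigma$:
  \begin{enumerate}
  \item\label{def-fam} a function $E\to M_\sigma$ satisfies $\Def_\sigma$ if
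    and only if it is generated;
  \item\label{def-el} every element of $M_\sigma$ is generated by denotations
    of tests.
  \end{enumerate}
\end{theorem}
\begin{proof}
  At each type, (\ref{def-fam}) implies (\ref{def-el}). For if $x:M_\sigma$,
  then the constant function with value $x$ is generated, by invariance.
  Evaluation at a fixed environment is continuous and sends each $\fam e$ to
  the denotation of a test, so Lemma~\ref{generated}(\ref{gen-map}) applies.

  We prove (\ref{def-fam}) by induction on types. The base case is
  Theorem~\ref{base}. Let $\phi:E\to M_{\sigma\To\tau}$ be generated. If
  $\Def_\sigma(\alpha)$, then $\alpha$ is generated, hence so is
  $\phi\cdot\alpha$ by~\eqref{application}, and therefore
  $\Def_\tau(\phi\cdot\alpha)$. This proves $\Def_{\sigma\To\tau}(\phi)$.

  Conversely, assume $\Def_{\sigma\To\tau}(\phi)$ and put
  $\phi_n(\rho)\defeq\phi(\rho|_n)$. The sequence $\phi_n$ is increasing by
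  Lemma~\ref{stable}(\ref{st-mono}). Its supremum is $\phi$, because
  $\rho|_n=\rho$ for large $n$. So it suffices to show that each $\phi_n$ is
  generated.

  Take distinct $a,b\geq n$ such that $z_a$ and $z_b$ have type $\sigma$. By
  the induction hypothesis at $\sigma$, we have $\Def_\sigma(\fam{z_a})$. So
  $\phi\cdot\fam{z_a}$ satisfies $\Def_\tau$, and it is generated by the
  induction hypothesis at $\tau$. The same goes for $b$. Since (\ref{def-el})
  holds at $\sigma$, Lemma~\ref{abstraction} gives generated functions
  $\theta_a$ and $\theta_b$ with
  \[
    \theta_a(\rho)(\sem t)=\phi(\rho|_n[a\mapsto t])(\sem t),\qquad
    \theta_b(\rho)(\sem t)=\phi(\rho|_n[b\mapsto t])(\sem t).
  \]
  By Lemma~\ref{stable}(\ref{st-two}), for every test $t:\sigma$,
  \[
    \bigl(\theta_a(\rho)\then\theta_b(\rho)\bigr)(\sem t)
    =\bigl(\phi(\rho|_n[a\mapsto t])\then\phi(\rho|_n[b\mapsto t])\bigr)(\sem t)
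    =\phi_n(\rho)(\sem t).
  \]
  By (\ref{def-el}) at $\sigma$ and Lemma~\ref{generated}(\ref{gen-ineq}), we
  conclude that $\phi_n=(\fam\seq\cdot\theta_a)\cdot\theta_b$. This is
  generated by~\eqref{application}.
\end{proof}

\begin{corollary}\label{reachable}
  For any model, the following are equivalent: it is invariant under every
  sequentiality relation; it is invariant under $\Def$; it is reachable. In
  particular, $S$ is reachable.
\end{corollary}
\begin{proof}
  The first condition implies the second by Theorem~\ref{base}, and the second
  implies the third by Theorem~\ref{definability}. The third implies the first
  because, by Lemma~\ref{invariance}, invariance is an admissible predicate
  that holds of denotations of tests.
\end{proof}

\section{Full abstraction}\label{sec:fullabstraction}
Write a type as $\sigma=\sigma_1\To\dots\To\sigma_m\To\iota$, and let $\vec u$
range over tuples of tests of types $\sigma_1,\dots,\sigma_m$. The \emph{table}
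of $x:M_\sigma$ is the function
\[
  \tab(x)(\vec u)\defeq x\,\sem{u_1}\cdots\sem{u_m}:\LN.
\]
The map $\tab$ is continuous. By Proposition~\ref{adequacy}, the table of
$\sem t$ does not depend on the model.

\begin{lemma}\label{tables}
  In a reachable model, $x\below y$ if and only if $\tab(x)\below\tab(y)$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{generated}(\ref{gen-ineq}) to $x$ and $y$, regarded as maps
  of $m$ variables.
\end{proof}

\begin{theorem}[Full abstraction]\label{main}
  The model $S$ is sound and computationally adequate, and for PCF terms
  $s,t:\sigma$ the following are equivalent:
  \begin{enumerate}
  \item\label{fa-1} $\sem s\below\sem t$ in $S_\sigma$;
  \item\label{fa-2} $s\obs t$;
  \item\label{fa-3} $s\,\vec u\Downarrow n$ implies $t\,\vec u\Downarrow n$,
    for all tests $\vec u$ and all $n:\N$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Soundness and adequacy are Proposition~\ref{adequacy}, which we use in each
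  step below. Assuming (\ref{fa-1}), we have $\sem{c\,s}\below\sem{c\,t}$ for
  every $c:\sigma\To\iota$, which gives (\ref{fa-2}). Assuming (\ref{fa-2}),
  take $c\defeq\lambda z.z\,\vec u$. Since $\sem{c\,s}=\sem{s\,\vec u}$ and
  $\sem{c\,t}=\sem{t\,\vec u}$, we get (\ref{fa-3}). Finally, (\ref{fa-3}) says
  that $\tab(\sem s)\below\tab(\sem t)$. This implies (\ref{fa-1}) by
  Corollary~\ref{reachable} and Lemma~\ref{tables}.
\end{proof}

For $\sigma=\iota$ and $s=\underline n$, the equivalence of (\ref{fa-1}) and
(\ref{fa-3}) is the soundness and adequacy statement of Theorem~\ref{source}.

\subsection{Uniqueness}
\begin{theorem}\label{unique}
  Any two reachable models $M$ and $M'$ are related by unique order
  isomorphisms $h:M_\sigma\to M'_\sigma$ that preserve denotations of terms.
  These isomorphisms preserve application.
\end{theorem}
\begin{proof}
  For $x:M_\sigma$, let $P(x)\defeq\sum_{y:M'_\sigma}\tab(y)=\tab(x)$. This is
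  a proposition by Lemma~\ref{tables}, and it holds of denotations of terms. If
  $x_k$ is a directed family with witnesses $y_k$, then the $y_k$ are directed
  by Lemma~\ref{tables}, and their supremum is a witness for
  $\bigsqcup_kx_k$. So $P$ is admissible and holds everywhere. This defines a
  map $h$ that preserves tables, and hence denotations of terms. By symmetry
  and Lemma~\ref{tables}, it is an order isomorphism. Its uniqueness and the
  equation $h(f\,x)=h(f)(h(x))$ follow from
  Lemma~\ref{generated}(\ref{gen-ineq}).
\end{proof}

\begin{corollary}\label{countable}
  Up to isomorphism, Theorem~\ref{existence} yields $S$ also when $\mathcal R$
  consists of the sequentiality relations of arity $\N$, and when it consists
  of $\Def$ alone.
\end{corollary}
\begin{proof}
  Since $E$ is in bijection with $\N$, both models are invariant under $\Def$.
  Apply Corollary~\ref{reachable} and Theorem~\ref{unique}.
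\end{proof}

Classically, Milner's model is reachable, so it is isomorphic to $S$.

\subsection{Semidecidable propositions and terms of higher type}
De Jong~\cite{deJong} asks whether definedness extends naturally from the base
type to all types, and whether the resulting propositions are semidecidable for
denotations of terms. For $S$, both answers are positive. Call $x:S_\sigma$
\emph{somewhere defined} if $x\,y_1\cdots y_m$ is defined for some
$y_1:S_{\sigma_1},\dots,y_m:S_{\sigma_m}$. This is definedness when
$\sigma=\iota$, but in general it quantifies over large types.

\begin{proposition}
  Being somewhere defined is a small proposition. For every PCF term $t$, it is
  semidecidable whether $\sem t$ is somewhere defined.
\end{proposition}
\begin{proof}
  Let $Q$ be the small proposition that $\tab(x)(\vec u)$ is defined for some
  $\vec u$. The predicate ``if $x\,y_1\cdots y_m$ is defined, then $Q$'' is
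  admissible in each $y_i$ and holds of denotations of tests. By reachability,
  it always holds. So $x$ is somewhere defined if and only if $Q$. For
  $x=\sem t$, Theorem~\ref{source} and Proposition~\ref{adequacy} show that $Q$
  is equivalent to
  $\exists_{\vec u}\exists_n\exists_k\,t\,\vec u\triangleright^k\underline n$.
  The tuples $\vec u$ can be enumerated, and $\triangleright^k$ is decidable.
\end{proof}

\section{Constructive issues with compactness}\label{sec:compact}
An element $x$ of a dcpo is \emph{compact} if, whenever it is below a directed
supremum, it is below some member of the family. Classically, the fully
abstract model has a property much stronger than reachability~\cite{Milner,OHR}:
\begin{equation}\label{algebraic}\tag{A}
  \parbox{0.8\textwidth}{the elements $\sem{p_n\,t}$, for tests $t$, are
  compact, and every element is a directed supremum of such elements.}
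\end{equation}
We show that this cannot be obtained in our setting.

\begin{theorem}\label{taboo}
  Let $s$ and $t$ be tests of the same type. If $\sem{p_2\,s}$ is compact in
  $S$, then $p_2\,s\obs p_2\,t$ is decidable.
\end{theorem}
\begin{proof}
  Put $x\defeq\sem{p_2\,s}$ and $y\defeq\sem{p_2\,t}$. The defined entries of
  their tables are $0$ or $1$. On such arguments, the test
  \[
    \lambda v.\lambda w.\ifz\,(\ifz\,\underline 0\,\dv\,w)\,
    (\ifz\,\dv\,\underline 1\,w)\,v
  \]
  returns the common value if $v$ and $w$ are defined and equal, and is
  otherwise undefined. Applying it pointwise to $p_2\,s$ and $p_2\,t$ gives a
  test whose denotation $x'$ has as its table the common part of $\tab(x)$ and
  $\tab(y)$. By Lemma~\ref{tables}, we have $x'\below x$ and $x'\below y$.

  Let $Q$ say that for some $\vec u$, the entry $\tab(x)(\vec u)$ is defined
  but $\tab(x')(\vec u)$ is not. If $\tab(x)(\vec u)$ is defined, then by
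  Lemma~\ref{decidable} either $\tab(x')(\vec u)$ is defined or $Q$ holds. In
  both cases, the table of $\delta_Q(x',x)$ agrees with that of $x$ at
  $\vec u$. So $x\below\delta_Q(x',x)$ by Lemma~\ref{tables}.

  By compactness, $x\below x'$ or $Q$. In the first case $x\below y$, and in
  the second $x\not\below y$. Decidability of a proposition is a proposition,
  so we can eliminate the truncated disjunction. Theorem~\ref{main} finishes
  the proof.
\end{proof}

The rest of this section takes place in a classical metatheory. By
\emph{Boolean PCF} we mean the simply typed $\lambda$-calculus over a base type
with two truth values, an undefined value and a conditional. We interpret it in
$H^2$, with $0$ for true, $1$ for false and $\star$ for undefined. By Milner's
context lemma~\cite{Milner}, closed terms $b$ and $b'$ are observationally
equivalent exactly when $b\,\vec c$ and $b'\,\vec c$ have the same value for
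all closed arguments $\vec c$ leading to the base type. Loader's
theorem~\cite{Loader} says that no algorithm decides this relation. We need the
following routine translation of it.

\begin{lemma}\label{loader}
  No algorithm decides $p_2\,s\obs p_2\,t$ for tests $s$ and $t$.
\end{lemma}
\begin{proof}
  A closed Boolean term $b$ translates to a test $b^\circ$, using
  $\underline 0$, $\underline 1$, $\dv$ and $\ifz$. Consider the logical
  relation $\sim$ between $H^2$ and $H$ given by the inclusion at $\iota$. A
  simultaneous induction on types shows that $v\sim\up(v)$, and that $v\sim w$
  implies $\down(w)=v$. Since $H^2(b)\sim H(b^\circ)$, we get
  $\down(H(b^\circ))=H^2(b)$.

  Conversely, we claim that $\down(H(u))$ is definable in Boolean PCF for every
  test $u$. Regard $u$ as a $\lambda$-term in $\eta$-long $\beta$-normal form.
  It suffices to show, for each such normal term $e:\iota$ and each
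  $g:H_\iota\to H^2_\iota$ preserving $\star$, that
  $\vec v\mapsto g(H(e)(\up\,\vec v))$ is definable, where $\vec v$ assigns
  values in $H^2$ to the free variables. We use induction on $e$. For $\zero$
  and $\dv$ the map is constant. An outermost $\suc$ or $\pred$ is absorbed
  into $g$. For $\ifz\,e_1\,e_2\,e_3$, use a conditional and the induction
  hypothesis, with $g$ for $e_1$ and $e_2$ and with the test for zero for
  $e_3$. If $e$ is a variable with value $\up(v)$ applied to terms
  $\lambda\vec y_i.e_i$, then the result is $(g\circ\up)(v\,a_1\cdots a_k)$,
  where
  \[
    a_i\,\vec w=\down\bigl(H(e_i)(\up\,\vec v,\up\,\vec w)\bigr).
  \]
  The $a_i$ are definable from $\vec v$ by the induction hypothesis, and
  $g\circ\up$ is a conditional. This proves the claim.

  Thus $\down(H(u))$ ranges over exactly the Boolean definable elements. By
  Lemma~\ref{projections},
  \[
    H(p_2\,b^\circ\,\vec u)
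    =\up\bigl(H^2(b)\,(\down\,H(u_1))\cdots(\down\,H(u_m))\bigr).
  \]
  So $b$ and $b'$ are observationally equivalent if and only if
  $\sem{p_2\,b^\circ}$ and $\sem{p_2\,b'^\circ}$ have the same table. By
  Theorem~\ref{main}, this holds if and only if the two tests are related by
  $\obs$ in both directions. The result follows from Loader's theorem.
\end{proof}

\begin{corollary}\label{unprovable}
  The type theory of Section~\ref{setting}, even with the univalence axiom,
  does not prove that there is a model satisfying~\eqref{algebraic}.
\end{corollary}
\begin{proof}
  Such a model is reachable, and so it is isomorphic to $S$. By
  Theorem~\ref{taboo}, a proof of its existence would give a closed term
  $\N\to\mathbf 2$ that provably decides $p_2\,s\obs p_2\,t$ from a code of
  $(s,t)$. By Theorem~\ref{main} and Lemma~\ref{decidable}, this relation is
  provably equivalent to a universal statement over $\N$ with a decidable
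  matrix.

  We now use that univalent type theory with propositional truncation has a
  model in cubical assemblies over Kleene's first algebra, given a chain of
  Grothendieck universes in the metatheory~\cite{Uemura,SU}. There, $\N$ and
  $\mathbf 2$ are the constant cubical objects on the usual assemblies. So a
  closed term $\N\to\mathbf 2$ denotes a computable function, and a universal
  statement of the above kind is inhabited exactly when it is true. We would
  obtain an algorithm contradicting Lemma~\ref{loader}.
\end{proof}

\section{Universe levels}\label{sec:size}
We review why no resizing has been used. A sequentiality relation has its arity
in $\U_0$ and its values in $\Omega$, so the type of all such relations is in
$\U_1$. The definition of $S_{\sigma\To\tau}$ quantifies over this type, over
small directed families and over functions $I\to S_\sigma$. Hence its carrier
and order stay in $\U_1$, as for the Scott model in~\cite{deJong}. So do the
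values of the predicates $R_\sigma$. By Lemma~\ref{tables}, the order of
$S_\sigma$ even has small values.

Being generated quantifies over $\U_1$-valued predicates. It therefore has the
same size as the type of all dcpos, and is not in $\U_1$. We have used it in
statements, but never as an admissible predicate. This is why the proofs of
Lemma~\ref{generated}, Theorem~\ref{colours} and Lemma~\ref{abstraction} each
fix a predicate $P$ first. It is also why we could not define $\Def$ as ``being
generated'': that predicate is too large to be among the relations that define
$S$. Theorem~\ref{base} provides the small equivalent that we need.

\section{Conclusion and future work}\label{sec:conclusion}
The foundations that suffice for adequacy of the Scott model also suffice for a
fully abstract dcpo model, with the same base type and the same universe
levels. Ordinary logical relations of countable arity determine this model.
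Constructively, its finite definable elements cannot be shown to be compact,
but they still support induction over the whole model.

We leave two questions open.
\begin{enumerate}
\item Corollary~\ref{unprovable} concerns the classical basis. Can $S_\sigma$
  be proved algebraic, or continuous, with some other basis?
\item Does the method extend to call-by-value languages with sums and recursive
  types?
\end{enumerate}

\end{document}
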